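\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\des}{\operatorname{des}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\pre}{\operatorname{pre}}

\title[Pattern-avoiding uniquely sorted permutations]
{Pattern-avoiding uniquely sorted permutations: algebraicity,
Defant's conjectures, and a non-D-finite class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant enumerated uniquely sorted permutations in several pattern classes by matching them with intervals in Catalan posets. We prove that the generating function is algebraic for every finite set of forbidden patterns that contains a pattern of length three other than $312$. We also complete the enumeration for one pattern of length three and one of length four. This settles the nine conjectures of Defant left open by Mularczyk: eight are true, and the ninth first fails at length $15$. Finally, we show that the generating function for the patterns $312$ and $3241$ is not D-finite.
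\end{abstract}

\maketitle

\section{Introduction}

A permutation is a word of distinct positive integers. When counting, we identify permutations with the same relative order. West's stack-sorting map $s$ fixes the empty word and satisfies $s(LmR)=s(L)s(R)m$, where $m$ is the largest entry. A nonempty permutation is \emph{uniquely sorted} if it has exactly one preimage under $s$. Defant, Engen and Miller \cite{DEM} proved:
\begin{equation}\label{dem}
\pi\text{ is uniquely sorted}\iff
\pi\text{ is in the image of $s$ and }\des\pi=(|\pi|-1)/2.
\end{equation}
For a set $\B$ of patterns, let $g_k$ be the number of uniquely sorted permutations of length $2k+1$ that avoid $\B$, and put $G_\B=\sum_{k\ge0}g_kx^k$. Let $C=\sum C_kx^k=1+xC^2$ be the Catalan series.

\subsection*{Previous results}
The main results of Defant \cite{D} say that
\[
G_{312},\qquad G_{132}=G_{231},\qquad G_{312,1342},\qquad G_{231,4132},\qquad G_{321}
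\]
count the intervals in the Stanley lattices, Tamari lattices, Kreweras lattices, Pallo comb posets and Catalan antichains, respectively. He found $G_\B$ for all nonempty $\B\subseteq S_3$ and made eighteen conjectures about pairs $(\sigma,\tau)\in S_3\times S_4$. He also gave data, but no formula, for $(231,4123)$. Mularczyk \cite{M} proved nine of the conjectures. Together the two papers treat eleven pairs:
\begin{itemize}
\item $g_k=\frac1{2k+1}\binom{3k}k$ for $(312,1342)$, $(312,1432)$, $(312,2431)$, $(312,3421)$, $(132,3412)$ and $(231,1423)$;
\item $g_k=\binom{2k-1}k$ for $(132,3421)$ and $(132,4312)$;
\item $G=C(xC(x))$ for $(231,4132)$ and $(231,4312)$;
\item the little Schr\"oder numbers for $(231,1432)$.
\end{itemize}
To my knowledge the other nine conjectures have remained open, and no general theorem on the nature of $G_\B$ was known.

\subsection*{New results}

\begin{theorem}\label{A}
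Let $\B$ be a finite set of patterns that contains a pattern of length three other than $312$. Then $G_\B$ is algebraic. If $321\in\B$, then $G_\B$ is rational or equal to $C$.
\end{theorem}

Call $(\sigma,\tau)\in S_3\times S_4$ \emph{essential} if $\sigma\in\{132,231,312,321\}$, $\tau$ avoids $\sigma$, and $\tau$ does not end in $4$. All other pairs give finite sets or reduce to subsets of $S_3$ (Section~\ref{deg}). There are $36$ essential pairs, including the eleven above.

\begin{theorem}\label{Bthm}
The other $25$ essential pairs are enumerated in Table~\ref{tab}. In particular, eight of Defant's nine remaining conjectures are true, and the conjecture for $(312,1243)$ is false.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|p{5.3cm}|p{7.2cm}|l|}\hline
Pairs & Enumeration & OEIS\\\hline
$(231,1243)$ & $g_k=\binom{2k-1}{k}$ for $k\ge1$ & A001700$^*$\\
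$(231,4321)$ & $G=(1+xG)^2-x$ & A056010$^*$\\
$(132,2341)$, $(132,4123)$ & $G=1+xG^2+x^2G^2/(1-xG)$ & A109081$^*$\\
$(132,4231)$ & $G=1+x(1-x)C^4=C+x^2C^5$ & A071725$^*$\\
$(312,2341)$ & $G=1+xG^2+x^2G^4$ & A006605$^*$\\
$(312,4321)$ & $G(1-xG)(1-x^2G^2)=1$ & A063020$^*$\\
$(312,3241)$ & $g_k$ counts inversion sequences of length $k$ avoiding $110,120,210$; formula \eqref{star} & A279569$^*$\\\hline
$(312,1243)$ & $g_k=C_k+\binom{2k}{k-2}$ & \\
$(231,4123)$ & $G=1/(1-xG)+x^2G/(1-xG)^3$ & A307346\\
$(132,3241)$, $(132,4213)$,\newline $(231,2143)$, $(231,4213)$,\newline $(312,2143)$ & $G=C$ & \\
$(132,4321)$ & $G=1+x+3x^2$ & \\\hline
$321$ with $2341$, $2413$, $3412$ or $4123$ & $g_k=2^{k-1}$ for $k\ge1$ & \\
$321$ with $1342$ or $1423$ & $g_k=2$ for $k\ge2$ & \\
$321$ with $2143$ or $3142$ & $g_k=1$ & \\
$(321,1243)$ & $G=1+x+2x^2$ & \\\hline
\end{tabular}
\medskip
\caption{In every case $g_0=g_1=1$. A star marks a conjecture of \cite{D}. Sequence numbers refer to \cite{OEIS}, up to a shift of index.}\label{tab}
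\end{table}

For $(312,1243)$ the values $g_1,\dots,g_7$ are $1,3,11,42,162,627,\mathbf{2431}$. The conjectured sequence A122368 has generating function $(1-3x+2x^2)/(1-6x+9x^2-3x^3)$ and begins $1,3,11,42,162,627,\mathbf{2430}$.

A series is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. The last theorem shows that Theorem~\ref{A} does not extend to $312$, even for proper subclasses and even with ``D-finite'' in place of ``algebraic''.

\begin{theorem}\label{Cthm}
The series $G_{312,3241}$ is not D-finite. For every other pair $(\sigma,\tau)\in S_3\times S_4$ in which $\tau$ avoids $\sigma$, the series $G_{\sigma,\tau}$ is algebraic.
\end{theorem}

Hence inversion sequences avoiding $110$, $120$ and $210$ have a non-D-finite generating function. Britt and Beaton \cite{BB} expected this on empirical grounds (their class 1953A).

\section{Tight permutations}

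The \emph{descent word} $w(\pi)$ of $\pi=\pi_1\cdots\pi_n$ has $i$th letter $\sd$ if $\pi_i>\pi_{i+1}$, and $\sa$ otherwise. The \emph{height} of a word is its number of $\sd$'s minus its number of $\sa$'s. A word is \emph{ballot} if all its prefixes have height at least $0$, and \emph{Dyck} if it is ballot of height $0$. In a ballot word, match each $\sa$ with an earlier $\sd$ as one matches parentheses. Let $e(\pi)$ be the height of $w(\pi)$.

Call a nonempty permutation $\pi$ \emph{tight} if $w(\pi)$ is ballot and $\pi_{j+1}=\max(\pi_i,\dots,\pi_{j+1})$ whenever the letters in positions $i<j$ are matched. Matched pairs play the role of the hooks of \cite{D}, and $e$ that of the deficiency. The next lemma reformulates the hook description in \cite{D,DEM}, which goes back to Bousquet-M\'elou \cite{BM}.

\begin{lemma}\label{tight}
A permutation $\pi$ is uniquely sorted if and only if it is tight and $e(\pi)=0$.
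\end{lemma}

\begin{proof}
We first show that the uniquely sorted permutations of length greater than $1$ are exactly the words
\begin{equation}\label{rec}
AA'm,\qquad A,A'\text{ uniquely sorted},\quad m\text{ the maximum},\quad
\operatorname{last}(A)>\operatorname{first}(A').
\end{equation}
Such a word lies in the image of $s$ and has the number of descents required by \eqref{dem}. Conversely, let $s(LmR)$ be uniquely sorted of length greater than $1$. Both $L$ and $R$ are nonempty, since otherwise $RmL$ is a second preimage. The words $A=s(L)$ and $A'=s(R)$ must be uniquely sorted. By \eqref{dem} there is a descent between them.

Now use induction on the length. A nonempty Dyck word factors uniquely as $w'\sd w''\sa$ with $w',w''$ Dyck. If this word is $w(\pi)$, write $\pi=AA'm$ with $w(A)=w'$ and $w(A')=w''$. Then $\pi$ is tight if and only if $A,A'$ are tight and $m$ exceeds $\operatorname{last}(A)$ and all of $A'$. A uniquely sorted permutation ends in its maximum, so by induction this is condition \eqref{rec}. Also by induction, every word \eqref{rec} has a Dyck descent word.
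\end{proof}

By \eqref{rec}, the only uniquely sorted permutations avoiding $123$ are $1$ and $213$. A tight permutation with an ascent contains $213$ at its first ascent. So the tight $213$-avoiders are the decreasing permutations, and $G_{213}=1$.

\begin{lemma}\label{max}
Let $\pi=LmR$, where $m$ is the maximum. Then $\pi$ is tight if and only if
\begin{enumerate}
\item $L$ is empty, or $L$ is tight with $e(L)\ge1$; and
\item $R$ is empty or tight.
\end{enumerate}
A nonempty $312$-avoiding permutation is tight if and only if its descent word is ballot.
\end{lemma}

\begin{proof}
We have $w(\pi)=(w(L)\sa)(\sd\,w(R))$, where a factor is omitted if $L$ or $R$ is empty. If $\pi$ is tight, the descent after $m$ is unmatched, because no entry exceeds $m$. So $w(L)\sa$ and $w(R)$, when present, are ballot. Whenever they are ballot, so is $w(\pi)$. Its matched pairs are then those of $L$, those of $R$, and, if $L$ is nonempty, one pair ending at $m$. The last pair imposes no condition. This proves the first statement.

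The second holds because in a $312$-avoider the top of an ascent exceeds all earlier entries.
\end{proof}

Define
\[
T_\B(u)=\sum_{\pi\text{ tight, avoiding }\B}x^{\des\pi}u^{e(\pi)},
\qquad \Delta F=\frac{F(u)-F(0)}u.
\]
A tight permutation has length at most $2\des\pi+1$, so $T_\B\in\mathbb Q[u][[x]]$. Lemma~\ref{tight} gives $G_\B=T_\B(0)$. By Lemma~\ref{max}, a family of tight permutations with series $T$ contributes
\begin{equation}\label{rule}
\Delta T\ \text{ in the role of }L,\qquad xuT\ \text{ in the role of }R.
\end{equation}
An empty $L$ or $R$ contributes $1$.

We write $\lambda\oplus\mu$ (respectively $\lambda\ominus\mu$) for $\lambda$ followed by a copy of $\mu$ lying above (respectively below) it. The nonempty $\sigma$-avoiders are, uniquely, the permutations
\begin{equation}\label{dec}
L\oplus(1\ominus R)\ \ (\sigma=231),\qquad
(L\oplus1)\ominus R\ \ (\sigma=132),\qquad
\lambda\oplus(\mu\ominus1)\ \ (\sigma=312),
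\end{equation}
with possibly empty $\sigma$-avoiding parts. We constantly use the \emph{splitting rule}: $\lambda\oplus\mu$ contains $\tau$ if and only if $\tau=\tau'\oplus\tau''$ for some possibly empty patterns $\tau'$ of $\lambda$ and $\tau''$ of $\mu$. The same holds for $\ominus$.

\section{Proof of Theorem \ref{A}}

If $\B$ contains $123$ or $213$, then $G_\B$ is a polynomial.

\subsection{The patterns 132 and 231}
We use a theorem of Notarantonio and Yurkevich \cite[Theorem 1]{NY}, which extends \cite{BMJ}. A finite system
\[
F_i=f_i(u)+t\,Q_i(F_1,\Delta F_1,\dots,F_n,\Delta F_n,t,u)\qquad(1\le i\le n),
\]
with polynomials $f_i,Q_i$ over $\mathbb Q$, has a unique solution in $\mathbb Q[u][[t]]^n$, and its components are algebraic over $\mathbb Q(t,u)$.

Fix $\sigma\in\B\cap\{132,231\}$, and let $N$ be the greatest length of a pattern in $\B$. The \emph{type} of a permutation is the set of patterns of length at most $N$ that it contains. This device is that of the query-complete sets of \cite{BHV}. There are finitely many types. By \eqref{dec} and the splitting rule, the type of a $\sigma$-avoider $LmR$ is a function $\theta'*\theta''$ of the types $\theta'$ of $L$ and $\theta''$ of $R$.

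Let $F_\theta=\sum t^{|\pi|}u^{e(\pi)}$, summed over tight $\sigma$-avoiders of type $\theta$. Put $\ell_\theta=\Delta F_\theta$ and $r_\theta=uF_\theta$, except that $\ell_\theta=r_\theta=1$ for the type of the empty permutation. Lemma~\ref{max} gives
\[
F_\theta=t\sum_{\theta'*\theta''=\theta}\ell_{\theta'}\,r_{\theta''}.
\]
So each $F_\theta(t,u)$ is algebraic. So is $F_\theta(t,0)$: choose an annihilating polynomial not divisible by $u$ and set $u=0$. Finally,
$tG_\B(t^2)=\sum_{\theta\cap\B=\emptyset}F_\theta(t,0)$.

\subsection{The pattern 321}\label{s321}
The argument is in the spirit of the regular-language encodings of \cite{ABRV}.

The only Dyck words without a factor $\sd\sd$ are $(\sd\sa)^k$. By Lemma~\ref{tight}, the uniquely sorted $321$-avoiders are therefore, as in \cite{D}, the permutations
\begin{equation}\label{queue}
t_1b_1\cdots t_kb_k\,(2k+1),\qquad
t_1<\dots<t_k,\quad b_1<\dots<b_k,\quad b_i<t_i.
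\end{equation}
Put $p(j)=\#\{i:t_i<b_j\}$, so that
\begin{equation}\label{parent}
t_i<b_j\iff i\le p(j).
\end{equation}
This is a bijection onto the weakly increasing sequences with $0\le p(j)<j$. These are the parent functions of the plane trees on $\{0,\dots,k\}$ numbered in breadth-first order. By \eqref{parent}, containment of a fixed pattern is a first-order statement about the parent function and the breadth-first order.

If all permutations \eqref{queue} avoid $\B$, then $G_\B=C$. Otherwise fix one, $\pi_0$, that does not. Let its tree $\mathcal T_0$ have $m$ nodes. Call a node of a tree \emph{tall} if it has a descendant $m$ levels below it.

\smallskip
\emph{Claim. If a tree has $m$ tall nodes on one level, its permutation contains $\pi_0$.}

Choose downward paths $v_{0,r},\dots,v_{m,r}$ from these nodes, numbered $r=1,\dots,m$ from left to right. Map each nonroot node $i$ of $\mathcal T_0$ to $v_{\dep(i),\pre(i)}$, where $\dep$ is depth and $\pre$ is rank in preorder. This injection preserves breadth-first order. It also preserves the truth value of $i\le p(j)$. Indeed, in both trees the relation is true if $\dep(j)\ge\dep(i)+2$ and false if $\dep(j)\le\dep(i)$. If $\dep(j)=\dep(i)+1$, it is equivalent in both trees to $\pre(i)<\pre(j)$. By \eqref{parent}, the entries indexed by the image, together with the last entry, form $\pi_0$. This proves the claim.
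\smallskip

Mark the root and all tall nodes. The marked nodes form a subtree, and we need only consider trees with at most $m$ marked nodes per level. Encode such a tree by one block for each level containing a marked node, and separate the blocks by $\#$. A block lists the marked nodes of its level from left to right. Each is written as $\bullet$ followed by its children in order. A marked child is written as $*$. An unmarked child is written as the parenthesis word of its subtree, which has nesting depth at most $m$. The nodes correspond to the letters $\bullet$ and the opening parentheses. The $j$th $*$ of a block stands for the $j$th $\bullet$ of the next block, where $j\le m$.

Since $j$ and the nesting depth are bounded, the parent relation and the order of siblings are definable in monadic second-order logic on the code word. Hence so are the ancestor relation and the preorder. The depth of a node is the number of preceding $\#$'s plus its nesting depth. To compare two depths it is thus enough to count the intervening $\#$'s up to $m+1$. So the breadth-first order is definable, and therefore so is avoidance of $\B$.

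Being a valid code is also definable. One checks the syntax, that the numbers of $*$'s and $\bullet$'s in consecutive blocks agree and are at most $m$, and that the marked nodes are exactly the root and the tall nodes.

By B\"uchi's theorem \cite{Bu}, a set of finite words definable in monadic second-order logic is regular. Thus the codes of the $\B$-avoiders form a regular language. Give node letters weight $x$ and other letters weight $1$. Only finitely many codes have a given weight, so the transfer-matrix method shows that $xG_\B$ is rational. \qed

\section{Proof of Theorem \ref{Bthm}}

\subsection{Inessential pairs}\label{deg}
We have dealt with $\sigma=123$ and $\sigma=213$. If $\tau$ contains $\sigma$, then $G_{\sigma,\tau}=G_\sigma$. If $\tau=\rho\oplus1$ and $\rho$ does not end in $3$, then $G_{\sigma,\tau}=G_{\sigma,\rho}$, because uniquely sorted permutations end in their maximum. For $\rho\ne\sigma$ this series is algebraic by Theorem~\ref{A}, and it is given in \cite{D}.

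For $\tau=2134$ the words $A,A'$ in \eqref{rec} avoid $213$, which leaves only $1$ and $213$. For $\tau=1234$ they avoid $123$, so they have length at most $3$. This leaves
\[
1,\ 213,\ 21435,\ 31425,\ 32145,\ 32415,\ 42135,\ 4362157,\ 5362147,\ 5462137.
\]
This list includes all five uniquely sorted permutations of length $5$.

\subsection{The kernel method}
\begin{lemma}\label{ker}
Let $E,K\in\mathbb Q[u][[x]]$ with $K\equiv1\pmod x$, and let $u_0\in\mathbb Q[[x]]$ be the unique solution of $u_0=K(u_0)$. The equation $T=E+K\Delta T$ has at most one solution in $\mathbb Q[u][[x]]$, and it satisfies $T(0)=E(u_0)$. In particular, if $E=K$ then $T(0)=u_0$.
\end{lemma}

\begin{proof}
The equation says $(u-K)T=uE-KT(0)$. Substituting $u=u_0$ determines $T(0)$, and hence $T$.
\end{proof}

Put
\[
D=\frac1{1-xu},\qquad W=\frac C{1-xCu},\qquad Z=W(C)=\frac1{\sqrt{1-4x}}.
\]
The series $D$ counts decreasing permutations, and $W$ counts ballot words. We have $\Delta D=xD$, $D(C)=C$ and $W=1+\Delta W+xuW$. Lemma~\ref{ker} with $K=D$ gives
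\begin{equation}\label{J}
T=1+\Delta T+xuT+J\quad\Longrightarrow\quad T(0)=C\,(1+J(C)),
\end{equation}
and $T=W$ if $J=0$. We also use the standard identity $[x^n]C^rZ=\binom{2n+r}n$. Below, $T$ and $G$ refer to the pair under discussion.

\subsection{Pairs containing 132 or 231}
Each equation in this subsection comes from \eqref{rule}, \eqref{dec} and the splitting rule.

\smallskip
\emph{The pairs $(132,231)$, $(132,3241)$, $(231,2143)$.}
A tight $L$ with $e(L)\ge1$ contains a descent. So a forbidden pattern occurs whenever $L$ and $R$ are both nonempty. Adding a maximum at either end creates no forbidden pattern. Hence $T=1+\Delta T+xuT$, so $T=W$ and $G=C$.

\smallskip
\emph{The pair $(231,1243)$.}
Again a maximum can be added freely at either end. If $L$ and $R$ are both nonempty, the condition is that $L$ is decreasing and $R$ avoids $132$. So \eqref{J} holds with $J=xD\cdot xuW$. Therefore $G=C+x^2C^3Z$, and for $k\ge1$
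\[
g_k=C_k+\binom{2k-1}{k-2}=\binom{2k-1}k.
\]

\emph{Patterns $\tau=1\ominus\rho$.}
Suppose that $\sigma=231$ and $\rho$ is nonempty, or that $\sigma=132$ and $\rho\in\{12,123,213\}$. A $\sigma$-avoider $LmR$ then avoids $\tau$ if and only if $L$ avoids $\tau$ and $R$ avoids $\rho$. With Lemma~\ref{ker} this gives
\begin{equation}\label{top}
T=(1+\Delta T)(1+xuT_{\sigma,\rho}),\qquad G=1+xG\,T_{\sigma,\rho}(G).
\end{equation}
\begin{itemize}
\item We have $T_{\sigma,12}=T_{\sigma,213}=D$. So $T_{132,312}=T_{132,4213}=T_{231,4213}=W$.
\item We have $T_{231,21}=1$, so \eqref{top} gives $T_{231,321}=(1+xu)/(1-x)$. For $(231,4321)$ we obtain $G=1+xG(1+xG)/(1-x)$, that is, $G=(1+xG)^2-x$.
\item If $L$ is nonempty, $L\oplus(1\ominus R)$ avoids $123$ exactly when $L$ and $R$ are decreasing. So $T_{231,123}=1+xuT_{231,123}+xD^2$, and $T_{231,123}=D+xD^3$. Now \eqref{top} is the equation in Table~\ref{tab} for $(231,4123)$. Its solution begins $1,1,3,10,36,138,553$, in agreement with the data in \cite{D}.
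\item The permutation $(L\oplus1)\ominus R$ avoids $123$ exactly when $L$ is decreasing and $R$ avoids $123$. So $T_{132,123}=(1+xD)(1+xuT_{132,123})$, and
\begin{equation}\label{K}
1+xuT_{132,123}=K,\qquad\text{where }K=\frac1{1-xu(1+xD)}.
\end{equation}
For $(132,4123)$ we obtain $G=K(G)$, which is the equation in Table~\ref{tab}. Equivalently, $xG$ is the compositional inverse of $x(1-x)^2/(1-x+x^2)$.
\end{itemize}

\emph{The pair $(132,2341)$.}
If $R$ is nonempty, the condition is that $L$ is decreasing and $R$ avoids $2341$. So $T=1+\Delta T+(1+xD)xuT$. This says $T=K(1+\Delta T)$ with $K$ as in \eqref{K}. Again $G=K(G)$.

\smallskip
\emph{The pair $(132,4231)$.}
If $R$ is nonempty, the condition is that $L$ avoids $312$ and $R$ avoids $231$. So
\[
T=1+\Delta T+(1+\Delta W)xuW=1+xu(1-xu)W^2+\Delta T.
\]
Lemma~\ref{ker} with $K=1$ gives $G=1+x(1-x)W(1)^2=1+x(1-x)C^4$. This equals $C+x^2C^5$, since $C=1+xC^2$.

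\smallskip
\emph{The pair $(132,4321)$.}
In a $132$-avoider every descent bottom is a left-to-right minimum. So $4321$ is avoided exactly when $k\le2$, and $G=1+x+3x^2$.

\subsection{Pairs containing 312}\label{s312}
By Lemma~\ref{max}, tightness now depends only on the descent word.

\smallskip
\emph{The pairs $(312,2143)$ and $(312,1243)$.}
Write $\pi=\lambda\oplus(\mu\ominus1)$. Appending a new maximum or minimum creates no forbidden pattern. So \eqref{J} holds, where $J$ counts the cases with $\lambda$ and $\mu$ both nonempty.

For $2143$, the part $\lambda$ would have to be increasing, so $w(\pi)$ would begin with $\sa$. Thus $J=0$ and $G=C$.

For $1243$, the condition is that $\lambda$ is decreasing and $\mu$ avoids $132$. Permutations avoiding $132$ and $312$ are built by appending maxima and minima, so there is exactly one with each descent word. Now $w(\pi)=\sd^{|\lambda|-1}\sa\,w(\mu)\,\sd$. The part before the final $\sd$ runs once through the ballot words that contain an $\sa$. Hence $J=xu(W-D)$. Since $Z-C=xC^2Z$,
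\[
G=C+xC^2(Z-C)=C+x^2C^4Z,\qquad g_k=C_k+\binom{2k}{k-2}.
\]

\emph{The pair $(312,4321)$.}
Use the Lehmer code $c_i=\#\{j>i:\pi_j<\pi_i\}$. Position $i$ is a descent exactly when $c_i>c_{i+1}$. If $312$ occurs, it occurs with its first two entries adjacent. So $\pi$ avoids $312$ exactly when $c_i\le c_{i+1}+1$ for all $i$. In that case the smaller entries following any given entry decrease. So $\pi$ also avoids $4321$ exactly when all $c_i\le2$.

Read the code from right to left, starting at $c_n=0$. A step $c\to c+1$ is a letter $\sd$; give it weight $1/u$. A step $c\to c'\le c$ is a letter $\sa$; give it weight $xu$. Let $F_c$ count the sequences ending at $c$ along which the exponent of $u$ stays nonnegative. With $F=F_0+F_1+F_2$ we have $G=F(0)$ and
\[
F_0=1+xuF,\qquad F_1=xu(F_1+F_2)+\Delta F_0,\qquad F_2=xuF_2+\Delta F_1.
\]
Put $p=1-xu$. The first two equations give $F_1=xu(pF-1)+xF$ and $F_2=p(pF-1)-xF$. The third becomes
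\[
(p^3-2xp-x/u)F=p^2-x-xG/u.
\]
Define $Y\in x\mathbb Q[[x]]$ by $x=Y(1-Y)(1-Y^2)$, and substitute $u=Y^2/x$. Then $p=1-Y^2$ and $x/u=(x/Y)^2=(1-Y)^2p^2$. The factor multiplying $F$ is
\[
p^2\bigl(1-Y^2-2Y(1-Y)-(1-Y)^2\bigr)=0.
\]
Also $p^2-x=p(1-Y)=x/Y$. Hence $G=Y/x$, as claimed.

\smallskip
For the last two pairs, write a uniquely sorted $312$-avoider as $\kappa_1\oplus\dots\oplus\kappa_r\oplus1$ with sum-indecomposable components $\kappa_i$. Its descent word is the concatenation of the \emph{blocks} $w(\kappa_i)\sa$. By \eqref{dec}, each component has the form $\mu\ominus1$. The permutation avoids a pattern $\rho\ominus1$ exactly when every such $\mu$ avoids $\rho$.

\smallskip
\emph{The pair $(312,2341)$.}
Here each $\mu$ avoids $123$. Let $\delta_i$ be the decreasing permutation of length $i$. Strip final minima from a component until a single entry or a sum-decomposable permutation remains. This shows that the allowed components are $\delta_i$ and $(\delta_i\oplus\delta_j)\ominus\delta_l$, with $i,j,l\ge1$.

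So a block is a power of $\sd$ followed by $\sa$ or by $\sa\,\sd^{j-1}\sd^l\sa$. Weight $\sd$ by $xu$ and $\sa$ by $1/u$. These endings have total weight $(1+xD^2)/u$. Each can be appended to a ballot word exactly when that word has positive height.

Let $F$ count the sequences of components whose concatenated blocks form a ballot word, and put $H=DF$. Then $F=1+(1+xD^2)\Delta H$, so
\[
H=D+(D+xD^3)\Delta H.
\]
Lemma~\ref{ker} gives $G=H(0)=1/(1-xu_0)$ with $u_0=G+xG^3$. Therefore $G=1+xG^2+x^2G^4$.

\smallskip
\emph{The pair $(312,3241)$.}
Here each $\mu$ avoids $213$ and $312$, so it increases and then decreases. Thus the blocks are the words $\sa^i\sd^j\sa$ with $i,j\ge0$, and the number of components giving this block is
\begin{equation}\label{mult}
[y^i](1-y)^{-j}.
\end{equation}
(For $j=0$ only $i=0$ occurs, from the component $1$.)

Fix a Dyck word. Each maximal run of $\sd$'s lies in its own block. Consider a valley $\sa^\ell\sd^j$ formed by two maximal runs. The block containing $\sd^j$ takes $i\le\ell-1$ of the preceding $\sa$'s. So the number of permutations with this descent word is the product, over its valleys, of
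\begin{equation}\label{valley}
\sum_{i=0}^{\ell-1}\binom{i+j-1}i=\binom{\ell+j-1}j.
\end{equation}

An inversion sequence is an integer sequence $(e_1,\dots,e_k)$ with $0\le e_i<i$. It avoids $110$, $120$ and $210$ exactly when no entry is preceded by two larger entries. Suppose its running maximum takes the values $0=v_1<\dots<v_r$ on segments of lengths $\ell_1,\dots,\ell_r$. Put $v_{r+1}=k$ and $j_h=v_{h+1}-v_h$. The constraints are $v_{h+1}\le\ell_1+\dots+\ell_h$. So the possible running maxima correspond bijectively to the Dyck words $\sd^{j_r}\sa^{\ell_r}\cdots\sd^{j_1}\sa^{\ell_1}$ of length $2k$.

The first segment consists of zeros. For $h\ge2$, segment $h$ starts with $v_h$. Avoidance says exactly that its other $\ell_h-1$ entries increase weakly within $[v_{h-1},v_h]$. This gives $\binom{\ell_h+j_{h-1}-1}{j_{h-1}}$ choices, which is \eqref{valley} for the valley $\sa^{\ell_h}\sd^{j_{h-1}}$. The two families are therefore equinumerous, Dyck word by Dyck word.

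\subsection{Pairs containing 321}
Encode \eqref{queue} by the Dyck path with up steps at the times $b_i$ and down steps at the times $t_i$. The inversions are the pairs $(t_i,b_j)$ with $i\le j$ and $t_i>b_j$. So in an occurrence of a pattern, the top of each inversion is some $t_i$ and the bottom is some $b_j$. This gives the following.
\begin{itemize}
\item Each of $2341$, $3412$, $4123$ occurs exactly when $t_i>b_{i+2}$ for some $i$. The avoiders are the $2^{k-1}$ paths of height at most $2$.
\item The pattern $2413$ occurs exactly when $b_l<t_i<b_m<t_j$ for some $i<j\le l<m$. This says that the path has a valley at positive height. The avoiders are the $2^{k-1}$ concatenations of pyramids.
\item The pattern $3142$ occurs exactly when some $t_i>b_{i+1}$. The pattern $2143$ occurs exactly when some $t_i<b_j$. In each case one path remains.
\item Each of $1342$, $1423$ occurs exactly when $t_i>b_{i+1}$ for some $i\ge2$. Only the order of $t_1$ and $b_2$ remains free.
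\item For $k\ge3$, the entries $b_1b_2t_3b_3$ form $1243$. For $k\le2$ this pattern does not occur.
\end{itemize}
This proves Theorem~\ref{Bthm}. With Section~\ref{deg} and the eleven known cases, it also proves the second sentence of Theorem~\ref{Cthm}. \qed

\section{The series $G_{312,3241}$ is not D-finite}

Write $G=G_{312,3241}$. We solve a $q$-difference equation and show that the continuation of $G$ has infinitely many singularities. For related uses of $q$-difference equations and of the substitution $x=q/(1+q)^2$, see \cite{ZJ,MMZ}.

For $0<|q|<1$ put $(a)_\infty=\prod_{n\ge0}(1-aq^n)$ and $(a_1,\dots,a_r)_\infty=\prod_i(a_i)_\infty$. We need the nonterminating $q$-Saalsch\"utz sum of Sears, in the case $d=e=f=1$ of \cite[(2.10.18)]{GR}. If $ab\neq0$, $(a,b)_\infty\ne0$ and $\omega(t)=(qt/a,qt/b,abt)_\infty/(t)_\infty^3$, then
\begin{equation}\label{sears}
\sum_{n\ge0}q^n\bigl(b\,\omega(bq^n)-a\,\omega(aq^n)\bigr)
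=b\,\frac{(q,qb/a,a/b)_\infty\,(ab)_\infty^3}{(a)_\infty^3(b)_\infty^3}.
\end{equation}

\subsection*{Step 1: a functional equation}
Read descent words from right to left, and weight $\sa$ by $xu$ and $\sd$ by $1/u$. Let $F(u)$ count the sequences of reversed blocks $\sa\,\sd^j\sa^i$, with multiplicities \eqref{mult}, along which the exponent of $u$ stays nonnegative. Then $G=F(0)$.

Put $z=1/(1-xu)$. Appending a reversed block replaces $u^h$ by $x\sum_{j=0}^{h+1}u^{h+1-j}z^j$. With $\Phi(u)=xu^2F(u)$, this gives
\begin{equation}\label{fe}
F(u)=1+\frac{\Phi(u)-\Phi(z)}{u-z},\qquad G=1+\Phi(1).
\end{equation}
The polynomial $[x^k]F$ has degree at most $k$ and nonnegative coefficients. Its value at $1$ is $g_{k+1}\le C_{2k+3}\le4^{2k+3}$. So all these series converge absolutely for $|u|\le2$ and small $x$. Rearranging \eqref{fe},
\begin{equation}\label{fe2}
\frac{1-u(1-xu)^2}{xu^2(1-xu)}\,\Phi(u)-\Phi(z)=z-u.
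\end{equation}

\subsection*{Step 2: the solution}
Put
\[
x=\frac q{(1+q)^2},\qquad u(t)=\frac{(1+q)(1-t/q)}{1-t},\qquad f(t)=\Phi(u(t)).
\]
Then $z=u(qt)$ and $u(q^2)=1$, so $f(q^2)=G-1$. For small $q\neq0$ and $|t|\le|q|/2$ we have $0<|u(t)|\le2$, and \eqref{fe2} becomes
\begin{equation}\label{qd}
\frac{P(t)}{(1-t/q)^2(1-qt)}\,f(t)-f(qt)=\frac{\kappa t}{(1-t)(1-qt)},
\end{equation}
where
\[
P(t)=\frac{(1+q)(1-t)^3-(1-t/q)(1-qt)^2}q,\qquad \kappa=\frac{(1+q)(1-q)^2}q.
\]
The cubic $P$ has constant term $1$ and leading coefficient $-1/q$. So its roots $\alpha,\beta,\gamma$ satisfy $\alpha\beta\gamma=q$. Define
\[
\Pi(t)=\frac{(t/\alpha,t/\beta,t/\gamma)_\infty}{(t/q)_\infty^2(qt)_\infty},\qquad
\omega(t)=\frac{(qt/\alpha,qt/\beta,qt/\gamma)_\infty}{(t)_\infty^3},\qquad
\Psi(t)=\kappa\sum_{n\ge0}q^nt\,\omega(q^nt).
\]
The numerators are products of values $P(q^nt)$, so these functions do not depend on how the roots are labelled.

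Multiplying \eqref{qd} by $\Pi(qt)$ gives $\Pi(t)f(t)-\Pi(qt)f(qt)=\kappa t\,\omega(t)$. Summing over $t,qt,q^2t,\dots$ gives
\[
\Pi(t)f(t)=f(0)+\Psi(t).
\]
Since $P(q^2v)=1+v+O(q)$, there is an analytic root $\gamma=-q^2+O(q^3)$. Evaluate at $t=q^2$ and at $t=\gamma$, where $\Pi$ vanishes, and subtract. For small $q\ne0$ we obtain
\begin{equation}\label{star}
\Pi(q^2)\,(G-1)=\Psi(q^2)-\Psi(\gamma).
\end{equation}
As $\Pi(q^2)=2+O(q)$, this is an explicit formula for $G$.

\subsection*{Step 3: continuation}
The map $q\mapsto x$ sends $\Omega=\{0<|q|<1\}$ conformally onto $\mathbb C\setminus(\{0\}\cup[1/4,\infty))$. The M\"obius map $t\mapsto v=xu(t)$ sends the roots of $P$ to the roots of $v(1-v)^2=x$. The only finite branch points of this cubic are $x=0$ and $x=4/27$.

For $0<x<4/27$ it has real roots $v_1<v_2<v_3$. A small loop around $4/27$ exchanges $v_1$ and $v_2$. A small loop around $0$ exchanges $v_2$ and $v_3$. Hence, for every finite $\Sigma\subset\Omega$ containing the point where $x=4/27$, the three-sheeted covering
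\[
X=\{(q,\gamma):q\in\Omega\setminus\Sigma,\ P(\gamma)=0\}
\]
is connected.

Suppose that $G$ is D-finite. Then we can choose $\Sigma$ so that $G(x(q))$ continues analytically along every path in $\Omega\setminus\Sigma$. The functions $\Pi(q^2)$ and $\Psi(q^2)$ are holomorphic on $\Omega$, and $(t)_\infty^3\Psi(t)$ is holomorphic on $\Omega\times\mathbb C$. Multiply \eqref{star} by $(\gamma)_\infty^3$ and continue along paths in $X$. The continued values of $G$ are finite. So for all $(q,\gamma)\in X$ with $(\gamma)_\infty\ne0$,
\begin{equation}\label{imp}
\Pi(q^2)=0\quad\Longrightarrow\quad\Psi(q^2)=\Psi(\gamma).
\end{equation}

\subsection*{Step 4: a contradiction}
\begin{lemma}\label{poles}
There are infinitely many $q\in\Omega$ for which $P$ has a root $\alpha=q^n$, with $n\ge2$ an integer, and also a root $\gamma\notin q^{\mathbb Z}$.
\end{lemma}

\begin{proof}
Put $q=e^\varepsilon$ and $t=e^{\varepsilon\xi}$. The function $-\varepsilon^{-3}qP(t)$ is entire in $(\varepsilon,\xi)$. At $\varepsilon=0$ it equals
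\[
2\xi^3-(\xi-1)(\xi+1)^2=\xi^3-\xi^2+\xi+1.
\]
This cubic has positive derivative on $\mathbb R$. It has one real root, which lies in $(-1,0)$, and two nonreal roots. By the implicit function theorem there are analytic functions $a(\varepsilon),c(\varepsilon)$ near $0$, with $\operatorname{Im}a(0)>0$ and $c(0)\in(-1,0)$, such that $\alpha=e^{\varepsilon a}$ and $\gamma=e^{\varepsilon c}$ are roots of $P$.

For large $n$, the equation
\[
\varepsilon\,(n-a(\varepsilon))=2\pi i
\]
has a solution $\varepsilon_n\sim2\pi i/n$. This follows from the implicit function theorem applied to $\varepsilon(1-\delta a(\varepsilon))=2\pi i\delta$, with $\delta=1/n$. At this solution $\alpha=q^n$ and
\[
\operatorname{Re}\varepsilon_n=-\frac{2\pi\operatorname{Im}a}{|n-a|^2}<0.
\]
So the points $q=e^{\varepsilon_n}$ lie in $\Omega$ and tend to $1$.

Suppose $\gamma=q^j$ for an integer $j$. Then $\varepsilon_n(c-j)=2\pi im=m\varepsilon_n(n-a)$ for an integer $m$, so $c+ma\in\mathbb Z$. For large $n$ we have $|\operatorname{Im}c|<\operatorname{Im}a$, which forces $m=0$. But $c\notin\mathbb Z$ for large $n$.
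\end{proof}

Choose $q\notin\Sigma$ and roots $\alpha=q^n$ and $\gamma$ as in Lemma~\ref{poles}. The factor $P(q^n)=0$ occurs in $\Pi(q^2)$, and in $\omega(q^j)$ for $2\le j<n$. So $\Pi(q^2)=0$ and $\Psi(q^2)=\Psi(\alpha)$. By \eqref{imp}, $\Psi(\alpha)=\Psi(\gamma)$.

On the other hand $q/\beta=\alpha\gamma$, so \eqref{sears} applies with $a=\gamma$ and $b=\alpha$. It gives
\[
\Psi(\alpha)-\Psi(\gamma)
=\kappa\alpha\,\frac{(q,q\alpha/\gamma,\gamma/\alpha)_\infty\,(\alpha\gamma)_\infty^3}{(\alpha)_\infty^3(\gamma)_\infty^3}.
\]
No factor vanishes, because $\alpha=q^n$ and $\gamma\notin q^{\mathbb Z}$. This contradiction proves Theorem~\ref{Cthm}. \qed

\end{document}
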